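# The dual Temperley–Lieb basis: closed formulas, uniform asymptotics and complex zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brannan and Collins expanded the coefficients of the dual diagram basis of $\mathrm{TL}_k(d)$ in Laurent series described by paths in an exponentially large graph. They deduced that these coefficients are non-zero when $|d|$ is sufficiently large. We give closed formulas for the order and the first two coefficients of every such series. We then prove asymptotics that are uniform in $k$ and in the diagrams, including a Bessel scaling limit for $|d|\asymp k$. As a consequence, the largest complex zero of a dual basis coefficient has modulus $2k/j_1+O(1)$, where $j_1$ is the first positive zero of the Bessel function $J_1$.

## 1. Introduction

The Temperley–Lieb algebra $\mathrm{TL}_k(d)$ has a basis of diagrams $D_p$, indexed by the non-crossing pairings $p\in NC_2(2k)$. The Markov trace gives the bilinear form $\langle D_p,D_q\rangle=d^{|p\vee q|}$, which is non-degenerate for $|d|>2$ [DGG]. Write the dual basis as
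$$\hat D_p=\sum_q \mathrm{Wg}_d(p,q)\,D_q .$$
Thus $\mathrm{Wg}_d$ is the inverse of the Gram matrix. It is also the Weingarten function of the free orthogonal quantum group $O_d^+$.

### Previous results

The main theorem of Brannan and Collins [BC] states that, for $|d|>2\cos\frac{\pi}{k+1}$,
$$\mathrm{Wg}_d(p,q)=(-1)^{L-k}\sum_{r\ge0}m_r\,d^{-L-2r},\qquad m_0\ge 1. \tag{1}$$
Here $L=L(p,q)$ is a distance in a directed graph on all pairs of pairings, with $L\equiv|p\vee q| \pmod 2$. The integers $m_r=m_r(p,q)$ count paths in a subgraph. It follows that $\mathrm{Wg}_d(p,q)\neq0$ for real $d$ in this range and for complex $d$ with $|d|$ "sufficiently large". This answered a question of Jones in those cases. See also the survey [Co].

Closed formulas for the leading term were known for special pairs. Curran and Speicher [CS, Theorem 4.6] found it when a certain Möbius function does not vanish. When $D_p$ is the identity, $\hat D_p$ is a multiple of the Jones–Wenzl projection. Its coefficients were computed recursively in [FK, Mo] and expressed through Kazhdan–Lusztig polynomials by Baine [Ba].

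For general $(p,q)$, the orthogonal basis of [DGG] expresses $\mathrm{Wg}_d(p,q)$ as a sum over Dyck paths; for the associated Dyck tiling formulas see [KKP]. This leaves $L$ as the solution of a minimisation problem.

For the classical groups, the leading term is a product of Catalan numbers [CŚ], and Collins and Matsumoto [CM] proved estimates uniform in $k$. I know of no earlier counterpart of either result for all pairs $(p,q)$, and of no determination of the complex zeros.

### New results

Put $2k$ marked points on a circle, and call the $2k$ arcs between them *gaps*. Draw both $p$ and $q$ by straight chords **in the same disc**. A pair common to $p$ and $q$ is drawn twice, as a thin bigon. Let $\mathrm{cr}$ be the number of crossings.

The crossings cut the chords into *sides*, and the chords cut the disc into *cells*. The chords form closed curves, so the cells have a checkerboard colouring in which every cell bordering a gap is white. Let $b$ be the number of black cells.

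The sides of a black cell $f$ belong alternately to $p$ and $q$. Their number is $2n_f$, and we call $n_f$ the *size* of $f$. With $C_n$ the Catalan numbers, put
$$\rho_n=\frac{C_n}{C_{n-1}}=4-\frac6{n+1},\quad \sigma_n=\rho_n-1,\quad \psi_n=\rho_n\frac{n(n-1)}{n+2},\quad \phi_n=\psi_n-n(\rho_n^2-1).$$
Write $\rho(f)=\rho_{n_f}$ and $\sigma(f)=\sigma_{n_f}$. For a side $y$, let $\rho(y)$ and $\sigma(y)$ be these values at the black cell adjacent to $y$. A white cell $F$ bordering $g_F$ gaps has *weight*
$$\omega_F=g_F+\sum_{y\text{ side of }F}\sigma(y).$$

**Theorem 1 (closed formulas).** *For all $p,q\in NC_2(2k)$,*
$$L=2k+\mathrm{cr}-b,\qquad m_0=\prod_{f\text{ black}}C_{n_f-1},$$
$$\frac{m_1}{m_0}=\frac12\sum_{F\text{ white}}\omega_F^2-\sum_{x\text{ crossing}}\sigma(f_x)\sigma(f'_x)+\sum_{f\text{ black}}\phi_{n_f}-k,$$
*where $f_x,f'_x$ are the two black cells at $x$.*

For example, let $p=\{1,4\}\{2,3\}\{5,6\}$ and $q=\{1,6\}\{2,5\}\{3,4\}$. There are two black quadrilaterals and one crossing, and the white weights are $2,2,2,2,3,3$. So $L=5$, $m_0=1$ and $m_1=17-1-10-3=3$. This agrees with the series $\sum_r(2^{r+1}-1)d^{-5-2r}$ found in [BC].

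It is observed in [BC] that $L\ge 2k-|p\vee q|$, sometimes strictly. Theorem 1 settles when equality holds. Join the black cells by half-twisted bands at the crossings. The result is a surface $\Sigma$ with $|p\vee q|$ boundary circles, and $L=2k-\chi(\Sigma)$. So equality holds exactly when $\Sigma$ is a union of discs.

Now divide by the leading term:
$$R(p,q)=\frac{\mathrm{Wg}_d(p,q)}{(-1)^{L-k}m_0\,d^{-L}}.$$
Let
$$B(\zeta)=\sum_{r\ge0}\frac{\zeta^{2r}}{r!\,(r+1)!}=\frac{I_1(2\zeta)}{\zeta}.$$

**Theorem 2 (uniform asymptotics).** *Let $k\ge1$, $p,q\in NC_2(2k)$ and $d\in\mathbb C$.*

*(a) If $|d|\ge 6k$, then $|R(p,q)-1|\le 33k^2/|d|^2$. In particular $\mathrm{Wg}_d(p,q)\ne0$.*

*(b) If $\varepsilon>0$ and $|d|\ge\max(3,\varepsilon k)$, then*
$$R(p,q)=e^{-7L/d^2}\prod_{F\text{ white}}B(\omega_F/d)+O(1/k),$$
*with a constant depending only on $\varepsilon$.*

The order $k^2/|d|^2$ in (a) is optimal. Indeed, Theorem 1 gives $m_1/m_0=\binom k2$ for $p=q=\{1,2\}\{3,4\}\cdots$, and all $m_r$ are non-negative.

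**Theorem 3 (zeros).** *Let $Z_k$ be the set of complex $d$ with $|d|>2$ at which some $\mathrm{Wg}_d(p,q)$, with $p,q\in NC_2(2k)$, vanishes. Let $j_1=3.8317\ldots$ be the first positive zero of $J_1$. As $k\to\infty$,*
$$\max_{d\in Z_k}|d|=\frac{2k}{j_1}+O(1),$$
*and $Z_k/k$ converges in the Hausdorff metric to the segment $[-2i/j_1,\,2i/j_1]$.*

So for large $k$, non-vanishing fails in the complex domain of (1), and "sufficiently large" is determined up to an additive constant.

Finally, the exponent $L$ also governs the regime in which $d$ is fixed and $k$ grows.

**Theorem 4 (fixed parameter).** *Let $d=v+v^{-1}$ with $0<v<1$. For all $k,p,q$,*
$$(1-v^2)^{3k}\,m_0\,v^{L}\le|\mathrm{Wg}_d(p,q)|\le 4^k(1-v^2)^{-2k}\,v^{L}.$$
*In particular $|\mathrm{Wg}_d(p,q)|=v^{\mathrm{cr}/2}e^{O(k)}$ for each fixed $d>2$.*

As in [BC] and [CM], we start from an orthogonality relation. The new step is to read it as a surgery on the coloured picture. From [BC] we use (1) only as the definition of $L$ and $m_r$.

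## 2. The orthogonality relation as a surgery

### Drawings

A *state* is a pair $s=(p,q)$ of pairings in $NC_2(2k)$, and we write $k(s)=k$. The empty state $\varnothing$ has $\mathrm{Wg}_d=1$ and one white cell, of weight $0$.

A *drawing* of $s$ realises each of $p$ and $q$ by disjoint simple arcs in the disc, with finitely many transversal crossings between the two systems. The picture of Section 1 is the *straight* drawing. Colours, sizes and weights are defined in the same way for every drawing.

A *region* of $p$ is a component of the complement of the arcs of $p$. The arcs of $q$ cut it into cells whose adjacency graph is a tree.

Consecutive sides of a white cell are separated by a gap or by a crossing. Hence
$$\omega_F=\sum_{y\text{ side of }F}\rho(y)-\#\{\text{crossings on }\partial F\}. \tag{2}$$
By Euler's formula there are $1+2k+\mathrm{cr}$ cells, and counting sides gives $\sum_f n_f=k+\mathrm{cr}$. Therefore
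$$\ell:=\#\{\text{white cells}\}-1=2k+\mathrm{cr}-b=k+\sum_f(n_f-1). \tag{3}$$
Also put
$$M=\prod_f C_{n_f-1},\qquad U=-\sum_x\sigma(f_x)\sigma(f_x')+\sum_f\phi_{n_f}-k,\qquad \mu=U+\tfrac12\sum_F\omega_F^2 .$$
Theorem 1 asserts that $L=\ell$, $m_0=M$ and $m_1/m_0=\mu$.

Call a drawing *good* if no cell is a bigon with both corners at crossings.

**Lemma 5.** *Every good drawing has the same white weights, the same black sizes $n_f\ge2$, and the same $\ell$, $M$, $U$ as the straight drawing.*

*Proof.* A bigon with one corner at a marked point and the other at a crossing is black. Untwist it. This deletes the bigon and the crossing, and preserves the size of every other black cell. Since $\sigma_1=\phi_1=0$, the listed data do not change. The drawing stays good, because the two white cells that lose a side border gaps.

So we may assume that no bigon has a corner at a crossing. Suppose two arcs met twice, at least once at a crossing. They would enclose a disc, and an innermost such disc would be a bigon with a corner at a crossing. (This is the usual bigon criterion [FM, §1.2].) Hence two arcs cross once if their endpoints interlace, and otherwise do not cross.

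The order of the crossings along each arc is now determined by $p$ and $q$. So the drawing is homeomorphic to the straight one, up to exchanging the two copies of common pairs. ∎

### Moves

For each non-empty state, fix a pair $I=\{t,t+1\}\in p$ and use the straight drawing. If $I\in q$, draw the $p$-copy of $I$ nearer to the gap between $t$ and $t+1$.

Let $F_0$ be the white cell between $I$ and this gap. Let $f$ be the black cell on the other side of $I$, and put $n=n_f$. Then $n=1$ if and only if $I\in q$. List the sides of $f$ in cyclic order as
$$I,\ b_1,\ a_1,\ b_2,\ \dots,\ a_{n-1},\ b_n,$$
where the $a_j$ belong to $p$ and the $b_r$ to $q$. Let $H_j$ and $G_r$ be the white cells across $a_j$ and $b_r$. These cells and $F_0$ are distinct.

Let $A$ be the region of $p$ containing $f$. For a chord $a\neq I$ bounding $A$, let $p_a$ be obtained from $p$ by reconnecting $I$ and $a$ in the other non-crossing way. Let a tilde denote deletion of $I$. The orthogonality relation of [BC] is
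$$d\,\mathrm{Wg}_d(p,q)+\sum_a \mathrm{Wg}_d(p_a,q)=\mathbf 1_{I\in q}\,\mathrm{Wg}_d(\tilde p,\tilde q). \tag{4}$$
To see this, note that capping the points $t,t+1$ is adjoint to inserting the pair $I$. So capping sends $\hat D_q$ to $\mathbf 1_{I\in q}\hat D_{\tilde q}$. Comparing coefficients of $D_{\tilde p}$ gives (4).

The *moves* from $s$ are the reconnections $s\to(p_a,q)$ and, if $n=1$, the deletion $s\to(\tilde p,\tilde q)$. There are at most $k$ of them. Define the *weight* $w$ and *excess* $e$ of a move $s\to s'$ by
$$w=M(s')/M(s),\qquad \ell(s')=\ell(s)-1+2e .$$
A *descent* is a move with $e=0$.

For $1\le r\le n$, put $c_r=C_{r-1}C_{n-r}/C_{n-1}$. Then $c_r\le1$ and $\sum_r c_r=\rho_n$. Let $\tau_r$ be the sum of $\sigma(f')$ over the black cells $f'$ opposite to $f$ at those ends of $b_r$ that are crossings.

For a side $y\ne b_r$ of $G_r$, put
$$\theta_y=\begin{cases}
\rho(y)-\#\{\text{ends of $y$ that are crossings}\}&\text{if $y$ is a $q$-side},\\
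0&\text{if $y$ is a $p$-side meeting $b_r$ at a crossing},\\
\rho(y)&\text{if $y$ is any other $p$-side}.
\end{cases}$$
Each crossing on $\partial G_r$ is an end of exactly one $q$-side of $G_r$. So (2) gives
$$\sum_{y\neq b_r}\theta_y=\omega_{G_r}-\rho_n-\tau_r. \tag{5}$$

**Lemma 6.** *Every move has $e\in\{0,1,2,\dots\}$ and $0<w\le4$. Moreover:*

*(i) If $n=1$, the only descent is the deletion. It has weight $1$, removes $F_0$, and lowers $\omega_{G_1}$ by $1$.*

*(ii) If $n\ge2$, there is one descent for each $1\le j\le n-1$. It cuts $f$ into cells of sizes $j$ and $n-j$, and merges $F_0$ into $H_j$. Its weight is $w_j=C_{j-1}C_{n-j-1}/C_{n-1}$.*

*(iii) The moves with $e=1$ fall into classes $(r,y)$, where $y\ne b_r$ is a side of $G_r$. A move in the class $(r,y)$ cuts $G_r$ in two, from $b_r$ to $y$. The class has total weight $c_r\theta_y$.*

*Proof.* The statements about the deletion are immediate. Consider a reconnection with $a$.

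The cells of $A$ having a side on $a$ form a path in the tree of cells of $A$. Let $K_0=f,K_1,\dots,K_\nu$ be the shortest route from $f$ to this path. Surgery along a thin band, running from $I$ to $a$ through these cells, gives a drawing of $(p_a,q)$.

Each $K_i$ is cut into two pieces of its own colour and a strip of the opposite colour. The first strip merges with $F_0$. The last strip merges with the cell across $a$. The other strips are quadrilaterals.

This drawing is good. The two pieces of $K_0$ have corners at $t$ and $t+1$ respectively. For $0<i<\nu$, each piece of $K_i$ has at least two $q$-sides. Suppose that $\nu\ge1$ and a piece of $K_\nu$ is a bigon with both corners at crossings. Then the side between $K_{\nu-1}$ and $K_\nu$ ends at a crossing on $a$. So $K_{\nu-1}$ has a side on $a$, contradicting minimality. By Lemma 5, we may therefore compute in this drawing.

If $\nu=0$, the band ends on some $a_j$. The number of white cells drops by one, and we obtain the move in (ii).

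Let $\nu\ge1$. One white cell is gained for each odd $i\le\nu$, and one for each even $i$ with $0<i<\nu$. Hence $e=\lceil\nu/2\rceil$. The black cells contribute the following factors to $w$.

- If the band leaves $f$ through $b_r$, the pieces of $f$ have sizes $r$ and $n+1-r$. The factor is $c_r$.
- An intermediate black cell of size $m$ gives sizes $i+1$ and $m-i+1$, for some $1\le i<m$. The factor $C_iC_{m-i}/C_{m-1}$ is at most $1$, because $\rho_n$ is increasing.
- A new black quadrilateral gives the factor $1$.
- If $\nu$ is odd, the black cell across $a$ grows from size $m$ to size $m+1$. The factor is $\rho_m$.
- If $\nu$ is even, $K_\nu$ has size $m$, and the band ends on its $i$-th $p$-side counted from the entry side, then the pieces have sizes $i$ and $m+1-i$. The factor is $C_{i-1}C_{m-i}/C_{m-1}\le1$.

This proves $w\le4$.

Finally let $e=1$, so $\nu\in\{1,2\}$. Say the band enters $K_1=G_r$ through $b_r$ and next meets the side $y$ of $G_r$.

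If $y$ is a $p$-side, there is one such move, of weight $c_r\rho(y)$, unless the chord of $y$ already borders $f$. That happens exactly when $y$ meets $b_r$ at a crossing.

If $y$ is a $q$-side, the factors $C_{i-1}C_{m-i}/C_{m-1}$ for $1\le i\le m$ sum to $\rho(y)$. We must omit the chords that already border $G_r$. There is one for each end of $y$ that is a crossing. It has $i=1$ or $i=m$, so its factor is $1$. This proves (iii). ∎

By the Catalan recursion, the weights of the descents from $s$ sum to $1$. We write $\mathbb E$ for the average over a descent chosen with these probabilities. By (5), the moves of excess one have total weight
$$S(s)=\sum_{r=1}^n c_r(\omega_{G_r}-\rho_n-\tau_r). \tag{6}$$

## 3. Proof of Theorem 1

Put $z=d^{-2}$ and define $R(s)$ by $\mathrm{Wg}_d(s)=(-1)^{\ell-k}Md^{-\ell}R(s)$. Then (4) becomes
$$R(s)=\sum_{s\to s'}w\,z^{e}R(s')\quad(s\neq\varnothing),\qquad R(\varnothing)=1. \tag{7}$$
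On the states with $k(s)\le k$ this is a finite linear system. At $z=0$ it is unitriangular, since descents lower $\ell$. So $R(s)$ is a power series in $z$. Its constant term is $1$, because the descent weights sum to $1$.

Comparing with (1) gives $L=\ell$ and $m_0=M$. In particular, $R$ agrees with the function of Section 1.

By (7) and induction on $\ell$, the coefficient of $z$ in $R(s)$ is $\mu(s)$, provided that
$$\mu(s)-\mathbb E\,\mu(s')=S(s). \tag{8}$$
If $n=1$, then $\omega_{F_0}=1$, and both sides equal $\omega_{G_1}-1$.

Let $n\ge2$, and compute in the drawing from Lemma 6(ii), which has the same crossings as the original. In (2), the cell $f$ contributes $\rho_n$ to each of its $2n$ white neighbours. After the $j$-th descent, $F_0$ has disappeared, and this contribution has become

- $\rho_j$ for the $2j-1$ cells $G_1,H_1,\dots,G_j$;
- $\rho_j+\rho_{n-j}$ for $H_j$;
- $\rho_{n-j}$ for the remaining $2(n-j)-1$ cells.

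Since $w_j\rho_j=c_{j+1}$ and $w_j\rho_{n-j}=c_j$, the new weights $\omega'$ satisfy
$$\mathbb E\,\omega'_{G_r}=\omega_{G_r}-c_r,\qquad \mathbb E\,\omega'_{H_j}=\omega_{H_j}. \tag{9}$$
Expand the squares and use $\omega_{F_0}=\rho_n$. The expected decrease of $\frac12\sum\omega_F^2$ is
$$\sum_r c_r(\omega_{G_r}-\rho_n)+n\rho_n^2-\mathbb E\big[j\rho_j^2+(n-j)\rho_{n-j}^2+\rho_j\rho_{n-j}\big].$$
Each crossing on $\partial f$ is an end of exactly one $b_r$, and $\sigma(b_r)$ decreases by $c_r$ on average. So the expected decrease of $-\sum_x\sigma(f_x)\sigma(f'_x)$ is $-\sum_r c_r\tau_r$. As $\phi_n+n\rho_n^2=\psi_n+n$, we obtain
$$\mu(s)-\mathbb E\,\mu(s')=S(s)+\psi_n-\mathbb E\big[\psi_j+\psi_{n-j}+\rho_j\rho_{n-j}\big].$$

Let $C(x)=\sum_n C_nx^n$ and $P(x)=\sum_n C_{n-1}\psi_nx^n=\sum_n\binom{2n}{n-2}x^n$. The last two terms above cancel for all $n$ if and only if $P=2xCP+(C-1)^2$. This follows from the standard identities
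$$P=\frac{x^2C^4}{\sqrt{1-4x}},\qquad 1-2xC=\sqrt{1-4x},\qquad C-1=xC^2.$$
This proves (8) and Theorem 1. ∎

## 4. Size bounds and the proof of Theorem 2(a)

There may be of order $k^2$ cells, but almost all of them are then quadrilaterals. To quantify this, put
$$X=\sum_f(n_f-2)_+,\qquad \Omega=\sum_F(\omega_F-4)_+ .$$

**Lemma 7.** *For every state with $k(s)=k\ge1$:*

1. *$\ell\le k^2$, $X\le2k$ and $\Omega\le8k$;*
2. *$\omega_F\le k$, and $\omega_F+\omega_{F'}\le k+7$ for $F\ne F'$;*
3. *$\sum_F\omega_F^2\le32k^2$ and $\mu\le16k^2$;*
4. *$\mathrm{cr}=2\ell+O(k)$ and $U=-7\ell+O(k)$, with absolute constants.*

*Proof.* We use the straight drawing.

1\. For $k\ge2$, each chord crosses at most $k-2$ others, so (3) gives $\ell\le k^2$. For $k=1$ we have $\ell=1$.

Let $\delta_F$ count the sides of $F$ adjacent to black cells of size at least $2$. If $g_F=0$, then all corners of $F$ are crossings and $\delta_F\ge4$. So every term in the following sum is non-negative, and by (3),
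$$\sum_F(\delta_F+4g_F-4)=\sum_{n_f\ge2}2n_f+8k-4(\ell+1)=4k-4-2X .$$
Hence $X\le2k$. The non-negative differences $\omega_F-g_F-\delta_F$ have sum $\sum_{n_f\ge2}2n_f(\sigma(f)-1)\le4X$. Thus $\Omega\le4k-2X+4X\le8k$.

2\. Let $F$ lie in the region $A$ of $p$ and the region $A'$ of $q$. Number the gaps cyclically. All gaps of one region have the same parity. The parities of $A$ and $A'$ agree, since they agree for cells bordering a gap, and crossing a side changes one parity and the colour.

Let $y$ be a $q$-side of $F$, with black neighbour $f$. The other $n_f-1$ $q$-sides of $f$ cut off disjoint parts of $A$. Each part contains a gap, since distinct straight chords do not meet twice. Assign one gap from each part to $y$. This gives $n_f-1\ge\sigma(y)$ gaps that belong to $A$ and not to $A'$. Different $q$-sides receive disjoint sets, because the cells of $A$ form a tree.

Treat the $p$-sides symmetrically, and add the $g_F$ gaps common to $A$ and $A'$. We have found at least $\omega_F$ distinct gaps of one parity. So $\omega_F\le k$.

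If $F\ne F'$, we may assume by symmetry that they lie in different regions of $p$. Let $a$ be the chord bounding $A$ that separates $F$ from $F'$. Let $g$ be the number of gaps on the same side of $a$ as $F$. All the gaps found above are among these, except those assigned to a side of $F$ lying on $a$. Since $\sigma<3$, we get $\omega_F\le3+(g+1)/2$. The same holds for $F'$, with a disjoint set of gaps. Adding gives $k+7$.

3\. We have $\sum_F\omega_F=2k+\sum_f2n_f\sigma(f)\le2k+6\sum_f(n_f-1)\le6\ell$. Therefore
$$\sum_F\omega_F^2\le4\sum_F\omega_F+k\Omega\le32k^2.$$
Also $\phi_1=0$, and $\phi_n\le n(\rho_n-\rho_n^2+1)<0$ for $n\ge2$. So $U\le0$ and $\mu\le16k^2$.

4\. The black cells with $n_f\ne2$ have total size at most $k+3X\le7k$. If there are $N$ black quadrilaterals, then $\ell=N+O(k)$ and $\mathrm{cr}=\sum_f n_f-k=2N+O(k)$. Since $\sigma_2=1$, $\phi_2=-5$ and $\phi_n=O(n)$, we get $U=-\mathrm{cr}-5N+O(k)$. ∎

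*Proof of Theorem 2(a).* Let $s=s_0,s_1,\dots,s_\ell=\varnothing$ be the Markov chain of random descents. Iterating (7) and (8) along it gives
$$R(s)=1+\mathbb E\sum_{i<\ell}\ \sum_{s_i\to s',\ e\ge1}w\,z^eR(s'),\qquad \mu(s)=\mathbb E\sum_{i<\ell}S(s_i).$$
Let $\eta$ be the maximum of $|R(s)-1|$ over the states with $k(s)\le k$. The moves of excess at least two from any one state have total weight at most $4k$. So Lemma 7 gives
$$\eta\le(16k^2|z|+4k^3|z|^2)(1+\eta)\le17k^2|z|\,(1+\eta).$$
As $k^2|z|\le1/36$, it follows that $\eta\le33k^2|z|<1$. ∎

## 5. Proof of Theorem 2(b)

We construct an approximate solution of (7) and compare it with $R$ by a maximum principle.

Fix $k$ and consider all states with $k(s)\le k$. Implied constants depend only on $\varepsilon$, and $|z|\le(\varepsilon k)^{-2}$. We may assume that $k$ is large, since for bounded $k$ both $R$ and the main term are bounded on $|d|\ge3$.

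### Step 1: moves of small excess change little

Let $\omega(s)$ be the vector of white weights, padded with zeros when necessary. Order the sides of $G_r$ cyclically, starting after $b_r$, and put $u_y=\sum_{y'<y}\theta_{y'}$. Lemma 6(iii) shows that $\theta_y\ge0$, so (5) gives $0\le u_y\le\omega_{G_r}$.

**Lemma 8.** *A move $s\to s'$ with $e\le1$ changes $U$ and $X$ by $O(1)$. If $e=0$, then $\|\omega(s')-\omega(s)\|_1=O(1)$. For a move of class $(r,y)$, the same bound holds once the entry $\omega_{G_r}$ of $\omega(s)$ is replaced by the two entries $u_y$ and $\omega_{G_r}-u_y$. All these constants are absolute.*

*Proof.* The deletion is clear. Otherwise the band in Lemma 6 has $\nu\le2$, so it cuts, creates or merges a bounded number of cells, sides and crossings. Every other side or crossing survives, and only the values of $\rho$ at its black cells can change.

A new black cell of size $m'$ that comes from an old one of size $m$ satisfies $m\ge m'-1$. Hence $|\rho_m-\rho_{m'}|\le6/m'$. It has $2m'$ sides and $2m'$ corners, so its total effect on the sums (2) and on $\sum_x\sigma(f_x)\sigma(f'_x)$ is $O(1)$.

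For a move of class $(r,y)$, the sides of $G_r$ strictly between $b_r$ and $y$ go to one of its two pieces. By the definition of $\theta$, these sides and their crossings contribute $u_y+O(1)$ to (2). This proves the claims about $\omega$.

Finally, $\phi_n=-11n+O(1)$ and $(n-2)_+=n+O(1)$. Only boundedly many black cells change, and their total size changes by $O(1)$. So $\sum_f\phi_{n_f}$ and $X$ change by $O(1)$. ∎

### Step 2: the approximate solution

Let $h(x)=B(x/d)=\sum_r C_rz^rx^{2r}/(2r)!$. The Catalan recursion gives
$$h'(x)=z\int_0^xh(u)\,h(x-u)\,du. \tag{10}$$
For $0\le x\le k$ we have $|h(x)|\le e^{|z|x^2/2}$, $h'(x)=O(xk^{-2})$ and $h''(x)=O(k^{-2})$.

Put $\Pi(x)=\prod_ih(x_i)$ on the convex set
$$\Big\{x:\ 0\le x_i\le k,\ \sum_i x_i^2\le32k^2\Big\}.$$
By Lemma 7, this set contains all the vectors in Lemma 8. On it, every subproduct of $\Pi$ is $O(1)$. The first partial derivatives of $\Pi$ are $O(k^{-1})$, and the second are $O(k^{-2})$. Define
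$$\Psi(s)=e^{zU(s)}\,\Pi(\omega(s)).$$
Then $\Psi(\varnothing)=1$, and $\Psi(s)=O(1)$ because $U=O(k^2)$.

Call a non-empty state *flat* if $n=2$ and $\omega_{G_1},\omega_{G_2}<5$. Put $\Delta(s)=1$ if $s$ is flat, and $\Delta(s)=k$ otherwise. By (6) and Lemma 7, $S(s)\le10\Delta(s)$. We claim that
$$\Psi(s)-\sum_{s\to s'}w\,z^e\Psi(s')=O\big(\Delta(s)k^{-3}\big). \tag{11}$$
The moves with $e\ge2$ contribute $O(k|z|^2)=O(k^{-3})$, so it remains to consider $e=0$ and $e=1$.

**Non-flat states.** Write $\Psi(s)=\Psi_r\,h(\omega_{G_r})$, where $\Psi_r=O(1)$ is the product of the other factors. For the descents, use Taylor's formula, Lemma 8, and (9) or Lemma 6(i). The disappearance of $F_0$ costs $O(k^{-2})$, because $\omega_{F_0}<4$. Thus
$$\mathbb E\,\Psi(s')=\Psi(s)-\sum_rc_r\Psi_r\,h'(\omega_{G_r})+O(k^{-2}).$$
By Lemmas 6(iii) and 8, the moves with $e=1$ contribute
$$z\sum_rc_r\sum_{y}\theta_y\Big(\Psi_r\,h(u_y)\,h(\omega_{G_r}-u_y)+O(k^{-1})\Big).$$
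The error terms total $O(k^{-2})$, since $\sum_y\theta_y\le k$ and $\sum_r c_r<4$.

The remaining sum over $y$ is a Riemann sum of mesh at most $4$ for the integral in (10). By (5), it covers $[0,\omega_{G_r}]$ except for an interval of length at most $10$. The integrand is $O(1)$ and its derivative is $O(k^{-1})$. So the sum differs from the integral by $O(1)$.

The moves with $e=1$ therefore contribute $\sum_rc_r\Psi_rh'(\omega_{G_r})+O(k^{-2})$. The two derivative terms cancel, which proves (11) in this case.

**Flat states.** There is one descent $s\to s'$. It changes only the weights of $F_0$, $G_1$ and $G_2$, because $2\rho_1=\rho_2$. These weights are less than $5$, and $h(x)=\exp(zx^2/2+O(k^{-4}))$ for $0\le x\le5$. So by (8),
$$\Psi(s')=\Psi(s)\exp\big(z(\mu(s')-\mu(s))+O(k^{-4})\big)=\Psi(s)(1-zS(s))+O(k^{-4}).$$
By Lemma 8, a move with $e=1$ changes $\Psi$ by $O(k^{-1})$. These moves have total weight $S(s)\le10$, so they contribute $zS(s)\Psi(s)+O(k^{-3})$. This completes the proof of (11).

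### Step 3: the maximum principle

For a large absolute constant $\kappa$, put
$$V(s)=\ell(s)+k\,\Omega(s)+\kappa k\,\big(k(s)+X(s)\big).$$
By Lemma 7, $0\le V=O(k^2)$.

Every descent lowers $V$ by at least $\Delta(s)$. Indeed, it lowers $\ell$ by $1$, and there are two cases.

- If $n\neq2$, it lowers $k(s)+X(s)$ by at least $1$ and changes $\Omega$ by $O(1)$. We choose $\kappa$ to exceed this bound by $1$.
- If $n=2$, it preserves $k(s)+X(s)$, lowers $\omega_{G_1}$ and $\omega_{G_2}$ by $1$, and raises no weight. So $\Omega$ does not increase, and it drops by at least $1$ unless $s$ is flat.

Splitting a weight into two non-negative parts does not increase $\Omega$. So by Lemma 8, a move with $e=1$ raises $V$ by at most $O(k)$.

Put $\Lambda=10\varepsilon^{-2}+2$ and $Y=\exp(\Lambda V/k^2)$. Then $1\le Y=O(1)$. Separating the cases $e=0$, $e=1$ and $e\ge2$, we obtain for large $k$
$$\sum_{s\to s'}w|z|^e\frac{Y(s')}{Y(s)}\le \exp\Big(-\frac{\Lambda\Delta(s)}{k^2}\Big)+\frac{10\Delta(s)}{\varepsilon^2k^2}\big(1+O(k^{-1})\big)+O(k^{-3})\le1-\frac{\Delta(s)}{k^2}.$$

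Let $\eta=\max_s|R(s)-\Psi(s)|/Y(s)$. If $\eta>0$, it is attained at some $s\ne\varnothing$. At that state, (7) and (11) give
$$\eta\le\eta\big(1-\Delta(s)k^{-2}\big)+O\big(\Delta(s)k^{-3}\big).$$
Hence $\eta=O(1/k)$, and $R=\Psi+O(1/k)$. Finally, $zU=-7Lz+O(1/k)$ by Lemma 7. This proves Theorem 2(b). ∎

## 6. Proof of Theorem 3

Let $j_1<j_2<\cdots$ be the positive zeros of $J_1$. We use the classical product formula
$$B(\zeta)=\prod_{m\ge1}\big(1+4\zeta^2/j_m^2\big).$$
Put $\beta(t)=B(it)=J_1(2t)/t$. This function is positive on $[0,j_1/2)$ and has a simple zero at $j_1/2\in(1,2)$. The product formula gives $|B(\zeta)|\ge\beta(|\zeta|)$ for $|\zeta|\le j_1/2$.

**Existence of zeros.** Fix $0<\alpha\le1$ and let $m$ be an integer with $\alpha k\le m\le k$. Let $p=q$ consist of $m-1$ consecutive pairs $\{1,2\},\{3,4\},\dots$, followed by $k-m+1$ nested pairs. Then $L=k$. One white cell has weight $m$, and the other $k$ have weight at most $2$.

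For $d=im/t$ with $1\le t\le2$, the number $R(p,p)$ is real, and Theorem 2(b) gives
$$R(p,p)=\beta(t)+O_\alpha(1/k).$$
By the intermediate value theorem, $R(p,p)$ vanishes at some $t=j_1/2+O_\alpha(1/k)$. Since $R$ is even in $d$, the set $Z_k$ contains points $\pm2im/j_1+O_\alpha(1)$.

Taking $m=k$ gives the lower bound for $\max|d|$. Letting $m$ vary, with $\alpha$ arbitrarily small, shows that the segment lies within distance $o(1)$ of $Z_k/k$.

**No zeros away from the segment.** Suppose $d/k$ has distance at least $\delta>0$ from the segment. By the product formula, $B(xk/d)\neq0$ for all $0\le x\le1$. The possible values of $k/d$, together with $0$, form a compact set, and $B(\zeta)=1+O(\zeta^2)$. Hence $|B(xk/d)|\ge e^{-cx^2}$ for some $c=c(\delta)$.

By Lemma 7, the main term in Theorem 2(b) has modulus at least $e^{-7/\delta^2-32c}$. So $d\notin Z_k$ for large $k$. This proves the Hausdorff convergence.

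**The upper bound.** Let $|d|\ge2k/j_1+T$ for a constant $T>0$, and let $k$ be large. By Lemma 7, a white cell of largest weight has $\omega_F/|d|\le j_1/2-T/k$. Every other white cell has $\omega_F\le(k+7)/2$, and so $\omega_F/|d|\le j_1/3$.

There are absolute constants $c,c'>0$ such that $\beta(t)\ge c\,(j_1/2-t)$ on $[0,j_1/2]$ and $\beta(t)\ge e^{-c't^2}$ on $[0,j_1/3]$. Since $\sum\omega_F^2\le32k^2$ and $L\le k^2$, the main term has modulus at least $c''T/k$, with $c''>0$ absolute.

Theorem 2(b) with $\varepsilon=1/2$ bounds the error by $O(1/k)$, independently of $T$. So $R(p,q)\ne0$ once $T$ is a sufficiently large absolute constant. ∎

## 7. Proof of Theorem 4

We use the orthogonal path basis of [DGG], expanded with the coefficients that appear in [FK, Mo]. We include the short derivation. Put $[h]=(v^{-h}-v^h)/(v^{-1}-v)$.

### An orthogonal basis

A *half-diagram* is a non-crossing partial pairing of points on a line in which no pair encloses an unpaired ("free") point. The inner product of two half-diagrams is computed by gluing them. It equals $d^{\#\text{loops}}$ if all free points of each are joined to free points of the other, and $0$ otherwise.

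Read a Dyck path $\lambda$ of length $2k$ from left to right, starting with the empty diagram. At every step, add a free point on the right. At a down step from height $h$ there are then $h+1$ free points. In that case, sum over $1\le i\le h$ the results of joining the $i$-th and $(i+1)$-st free points, with coefficients
$$\gamma_i=(-1)^{h-i}[i]/[h].$$
Call the final vector $E_\lambda$.

Note that $\gamma_{l-1}+d\gamma_l+\gamma_{l+1}=0$ for $1\le l<h$, where $\gamma_0=0$. Take half-diagrams $x,y$ on the same points, where $y$ has $h$ free points. Apply a down step to $y$, and a step ending at height $h-1$ to $x$.

Suppose that gluing $x$ to $y$ joins two free points of $y$. Then it joins two adjacent ones, say $l$ and $l+1$. Only $i\in\{l-1,l,l+1\}$ can contribute to the new inner product, and these terms cancel by the relation above. This always happens if the step applied to $x$ is an up step.

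Otherwise both steps are down steps, and the new inner product is
$$\langle x,y\rangle\,\gamma_h(\gamma_{h-1}+d\gamma_h)=\langle x,y\rangle\,\frac{[h+1]}{[h]}.$$
Two up steps preserve inner products. By induction, the $C_k$ vectors $E_\lambda$ form an orthogonal basis, and $\langle E_\lambda,E_\lambda\rangle$ is the product of $[h+1]/[h]$ over the down steps.

Call a sequence of choices of $i$ that produces $p$ a *history* of $p$ along $\lambda$. Inverting the Gram matrix in the orthogonal basis gives
$$\mathrm{Wg}_d(p,q)=\sum_\lambda\sum_{T,T'}\ \prod_{\text{down steps}}(-1)^{(h-i)+(h-i')}\frac{[i]}{[h]}\,\frac{[i']}{[h]}\,\frac{[h]}{[h+1]}, \tag{12}$$
where $T$ and $T'$ run over the histories of $p$ and $q$ along $\lambda$.

### Counting histories

Let $T(a)$ be the step at which the pair $a\in p$ is joined, and put $|T|=\sum(h-i)$. Let $N_T(a)$ count the pairs $a'$ entirely to the left of $a$ with $T(a')>T(a)$.

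Inner pairs are joined before outer ones. So $N_T$ is the inversion table of $T$ when the pairs are ordered by their right endpoints. In particular, $N_T$ determines $T$. The number $h-i$ counts the free points to the right of the pair being joined. Hence
$$|T|=\sum_a\big(T(a)-\max a\big)-2\sum_aN_T(a). \tag{13}$$
The sum $\sum_aT(a)$ depends only on $\lambda$. So all terms in (12) have the same sign.

For $i\le h$ we have $(1-v^2)v^{h-i}\le[i]/[h]\le v^{h-i}$. Therefore
$$(1-v^2)^{3k}\,Q\le|\mathrm{Wg}_d(p,q)|\le Q,\qquad Q=\sum_{\lambda,T,T'}v^{k+|T|+|T'|}.$$
Letting $v\to0$ shows that the least exponent in $Q$ is $L$ and that it occurs $m_0$ times. This proves the lower bound.

For the upper bound, fix $\lambda$ and $p$ for which a history exists. We show that one history maximises all the numbers $N_T(a)$ at once. These numbers are a version of the tree labels of Lascoux and Schützenberger [LS].

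Say that $a$ is *waiting* at time $x$ if $\max a\le x<T(a)$. The number $g(x)$ of waiting pairs does not depend on $T$. Every pair counted by $N_T(a)$ is waiting at all times in $[\min a,\max a)$. Hence
$$N_T(a)\le\min_{\min a\le x<\max a}g(x).$$

Let $T^*$ be the history that always joins the rightmost pair that can be joined. It is well defined, because the number of unjoined pairs with both points present is independent of earlier choices, and an innermost such pair can always be joined.

For this history, let $x$ be the last time in $[\min a,\max a)$ at which no pair inside $a$ is waiting. The $g(x)$ waiting pairs then all lie to the left of $a$. At every down step in $(x,T^*(a)]$, either $a$ or a pair inside $a$ can be joined, so no pair to the left of $a$ is chosen. Thus $N_{T^*}(a)\ge g(x)$, and $T^*$ maximises every $N_T(a)$.

By (13), it follows that
$$\sum_Tv^{|T|}\le v^{|T^*|}(1-v^2)^{-k}.$$
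The same holds for $q$. So each of the at most $4^k$ paths $\lambda$ contributes at most $v^L(1-v^2)^{-2k}$ to $Q$. This proves the upper bound. The last assertion of Theorem 4 follows from $L=\mathrm{cr}/2+O(k)$, proved in Lemma 7. ∎

## References

[Ba] J. Baine, *On the coefficients in the Jones–Wenzl idempotent*, arXiv:2406.06333.

[BC] M. Brannan and B. Collins, *Dual bases in Temperley–Lieb algebras, quantum groups, and a question of Jones*, Quantum Topol. 9 (2018); arXiv:1608.03885.

[Co] B. Collins, *Moment methods on compact groups: Weingarten calculus and its applications*, arXiv:2207.08418.

[CM] B. Collins and S. Matsumoto, *Weingarten calculus via orthogonality relations: new applications*, arXiv:1701.04493.

[CŚ] B. Collins and P. Śniady, *Integration with respect to the Haar measure on unitary, orthogonal and symplectic group*, Comm. Math. Phys. 264 (2006), 773–795.

[CS] S. Curran and R. Speicher, *Asymptotic infinitesimal freeness with amalgamation for Haar quantum unitary random matrices*, Comm. Math. Phys. 301 (2011), 627–659.

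[DGG] P. Di Francesco, O. Golinelli and E. Guitter, *Meanders and the Temperley–Lieb algebra*, Comm. Math. Phys. 186 (1997), 1–59.

[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[FK] I. Frenkel and M. Khovanov, *Canonical bases in tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$*, Duke Math. J. 87 (1997), 409–480.

[KKP] A. Karrila, K. Kytölä and E. Peltola, *Conformal blocks, $q$-combinatorics, and quantum group symmetry*, arXiv:1709.00249.

[LS] A. Lascoux and M.-P. Schützenberger, *Polynômes de Kazhdan & Lusztig pour les grassmanniennes*, Astérisque 87–88 (1981), 249–266.

[Mo] S. Morrison, *A formula for the Jones–Wenzl projections*, arXiv:1503.00384.
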